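\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathrm{S}^n}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\hgt}{ht}
\title{SHARP ERROR TERMS FOR RATIONAL APPROXIMATION ON SPHERES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n\geq2$, the exact almost sure size of the error term in the count of rational approximants on $\Sn$ at the Dirichlet exponent. For $n\geq3$ it obeys the law of the iterated logarithm, with positive variance. For $n=2$ it is larger and asymmetric, and we describe both its upper and its lower envelope. We also prove Schmidt's square-root estimate for all monotone approximating functions $\psi(q)\ll q^{-n/(n+2)}$ when $n\not\equiv1 \pmod 8$. When $n\equiv 1\pmod 8$ we show that this estimate is false, and that the correct exponent is $\frac12+\frac1{2n}$.
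\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\paragraph{\textbf{Counting intrinsic approximants}}
By a theorem of Schmidt \cite{Sch60}, the number of rational approximants to a typical point of Euclidean space differs from its expected value by little more than the square root of that value. This paper concerns the same question on the unit sphere $\Sn\subset\mathbb{R}^{n+1}$, $n\geq 2$, with approximants required to lie on the sphere. For $c,T>0$ and $\alpha\in\Sn$ let
\[
N_{T,c}(\alpha)\coloneqq\Big|\Big\{(\bp,q)\in\mathbb{Z}^{n+1}\times\mathbb{N}:\ \frac{\bp}{q}\in\Sn,\ 1\leq q<\cosh T,\ \Big\|\alpha-\frac{\bp}{q}\Big\|<\frac cq\Big\}\Big|.
\]
Building on work of Kleinbock and Merrill \cite{KM15}, Alam and Ghosh \cite{AG22} showed that $N_{T,c}(\alpha)\sim C_{c,n}T$ almost everywhere with respect to the uniform probability measure $\nu$ on $\Sn$. Put
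\[
\Delta_T(\alpha)\coloneqq N_{T,c}(\alpha)-C_{c,n}T .
\]
Ouaggag \cite{Oua23} proved that $\Delta_T=O_\alpha(T^\gamma)$ almost everywhere for some $\gamma<1$, and later sharpened this as follows.

\begin{thm}[\cite{Oua24}]\label{thm:known}
Let $n\geq3$. Then $\Delta_T(\alpha)=O_{\alpha,\eps}(T^{1/2+\eps})$ for almost every $\alpha$, and $\Delta_T/\sqrt T$ converges in law to a centred Gaussian of some variance $\sigma^2\geq0$.
\end{thm}

The positivity of $\sigma^2$, the optimality of the exponent and the case $n=2$ are left open in \cite{Oua24}. Our first two theorems settle these questions and give the exact order of $\Delta_T$.

To state the constants, let $\lambda_nH^n$ be the asymptotic number of rational points of $\Sn$ with denominator at most $H$, and let $\kappa_n\rho^n$ be the asymptotic $\nu$-measure of a cap of small radius $\rho$. Set $\omega_n\coloneqq n\lambda_n\kappa_n$. We shall see that $C_{c,n}=\zeta(n)\omega_nc^n$. The numbers $\lambda_n$ are computed in \cite{KY23a}; in particular $\omega_2=3/(4L(2,\chi_{-4}))$.

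\begin{thm}\label{thm:high}
Let $n\geq3$ and $c>0$. There is $\sigma>0$ such that, for almost every $\alpha\in\Sn$,
\[
\limsup_{T\to\infty}\frac{\Delta_T(\alpha)}{\sqrt{2T\log\log T}}=\sigma,\qquad
\liminf_{T\to\infty}\frac{\Delta_T(\alpha)}{\sqrt{2T\log\log T}}=-\sigma .
\]
More precisely, some extension of the probability space $(\Sn,\nu)$ carries a standard Brownian motion $B$ such that $\Delta_T=B(\sigma^2T)+O(T^{7/15})$ almost surely.
\end{thm}

\begin{thm}\label{thm:two}
Let $n=2$, $c>0$ and $\beta\coloneqq\omega_2c^2$.
\begin{enumerate}
\item $\Delta_T/\sqrt{\beta T\log T}$ converges in law to the standard Gaussian.
\item For almost every $\alpha$,
\[
\liminf_{T\to\infty}\frac{\Delta_T(\alpha)}{\sqrt{T\log T\log\log T}}=-\sqrt{2\beta}.
\]
\item Let $\varphi>0$ be such that $\varphi(T)/\sqrt{T\log T}$ is non-decreasing for large $T$. If $\int^\infty\varphi(T)^{-2}dT$ converges, then $\Delta_T=o(\varphi(T))$ almost everywhere. If it diverges, then $\limsup\Delta_T/\varphi(T)=+\infty$ almost everywhere.
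\end{enumerate}
\end{thm}

Thus on $\mathrm S^2$ the error is $O(\sqrt{T\log T}(\log\log T)^{1/2+\eps})$ for every $\eps>0$, but not for $\eps=0$.

\medskip
\paragraph{\textbf{General approximating functions}}
Schmidt's theorem allows any monotone approximating function, and one may ask whether it carries over to spheres in that generality. For a non-increasing $\psi:(0,\infty)\to(0,1]$, let $N_\psi(\alpha,H)$ be the number of $(\bp,q)\in\mathbb{Z}^{n+1}\times\mathbb{N}$ with $\bp/q\in\Sn$, $1\leq q\leq H$ and $\|\alpha-\bp/q\|<\psi(q)$. Put
\[
\Psi_i(H)\coloneqq\int_0^Hq^{n-1}\psi(q)^{n+i}dq,\qquad \Psi\coloneqq\Psi_0,\qquad
\theta\coloneqq\begin{cases}\frac12&n\not\equiv1\pmod 8,\\[2pt] \frac12+\frac1{2n}&n\equiv1\pmod8.\end{cases}
\]
For fractions in lowest terms and $n\not\equiv1\pmod8$, Kelmer and Yu \cite[Theorem 1.9]{KY23b} obtained the error term $O(\Psi^{\frac{n+3}{n+4}}\log\Psi+\Psi_2)$. The congruence condition comes from an exceptional pole of an Eisenstein series, which they discovered in \cite{KY23a}. Their recent paper \cite{KY26} deals with forms for which such a pole occurs.

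\begin{thm}\label{thm:psi}
Let $n\geq2$ and suppose that $\Psi(H)\to\infty$. For almost every $\alpha$, as $H\to\infty$,
\[
N_\psi(\alpha,H)=\zeta(n)\omega_n\Psi+O\Big(\big(\Psi^\theta+\Psi^{\frac{2\theta}{n+2}}\Psi_1^{\frac n{n+2}}\big)\log^4\Psi+\Psi_2\Big),
\]
where $\Psi,\Psi_1,\Psi_2$ are evaluated at $H$. If $\psi(q)\ll q^{-n/(n+2)}$, the error is $O(\Psi^\theta\log^4\Psi)$.
\end{thm}

The same proof applies to fractions in lowest terms, with the factor $\zeta(n)$ omitted. Since $\Psi_1\leq\Psi$, this replaces $\frac{n+3}{n+4}$ by $\frac{n+1}{n+2}$ for every $\psi$. The larger value of $\theta$ in dimensions $9,17,\dots$ cannot be avoided, whatever main term is used.

\begin{thm}\label{thm:false}
Let $n\geq9$, $n\equiv1\pmod8$ and $\frac n{n+2}\leq\tau<1$. For almost every $c>0$, the function $\psi(q)=\min(1,cq^{-\tau})$ has the following property. For every function $f:(0,\infty)\to\mathbb{R}$ and almost every $\alpha$,
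\[
\limsup_{H\to\infty}\frac{|N_\psi(\alpha,H)-f(H)|}{\Psi(H)^{\frac12+\frac1{2n}}}>0 .
\]
\end{thm}

We do not claim that Theorem \ref{thm:psi} is optimal when $\psi$ decays more slowly than $q^{-n/(n+2)}$. Some restriction is however needed for a square-root error with this main term. If $\psi(q)=q^{-\tau}$ for $q\geq 1$, with $0\le\tau<\frac{n-2}n$, then $N_\psi$ is constant between consecutive integers, while $\Psi$ grows there by more than $\Psi^{1/2+\eps}$ for some $\eps>0$.

Related results include the Euclidean central limit theorems of \cite{DFV17,BG19}, extreme value laws on spheres \cite{GO26}, and a counting theorem for Grassmannians \cite{PY26}.

\medskip
\paragraph{\textbf{Outline of the paper}}
In Section \ref{sec:setup} we attach each solution to the primitive vector of which it is a multiple. This relates $N_{T,c}$ to a sum of integer-valued variables $W_j$. Section \ref{sec:estimates} bounds their joint tails by the disjoint spheres argument of Sullivan \cite{Sul82}.

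The main step is Proposition \ref{prop:decouple}: in total variation, a long block of the $W_j$ is almost stationary and almost independent of the past. Its proof uses Margulis' thickening argument and needs only two-fold mixing. It lets us pass to independent variables by the classical block method (see \cite{PS75}), even when the variance is infinite.

The main theorems are proved in Section \ref{sec:proofs}. For Theorems \ref{thm:psi} and \ref{thm:false} we follow Kelmer and Yu \cite{KY23b} in transferring their second moment formula from the space of lattices to the sphere. The gain comes from a two-parameter maximal inequality, which removes the loss in the flow direction.

\section{Rational points on $\Sn$ and lattices in the light cone}\label{sec:setup}

We use the correspondence of \cite{KM15,AG22}. Let $Q(v)=v_1^2+\dots+v_{n+1}^2-v_{n+2}^2$ and $\cC=\{v:Q(v)=0,\ v_{n+2}>0\}$. Let $\Lambda_0=\cC\cap\mathbb{Z}^{n+2}$, and let $\cP$ be the set of its primitive vectors. Put $G=\mathrm{SO}(Q)^\circ$, $\Gamma=G\cap\mathrm{SL}_{n+2}(\mathbb{Z})$ and $\cX=G/\Gamma$, with invariant probability measure $\mu$. For $x=g\Gamma$ write $\Lambda_x=g\Lambda_0$ and $\cP_x=g\cP$.

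Let $K\cong\mathrm{SO}(n+1)$ act on the first $n+1$ coordinates, with Haar probability measure $\mu_K$. The map $k\mapsto\alpha_k\coloneqq k^{-1}e_{n+1}$ sends $\mu_K$ to $\nu$, and we use it to regard functions on $\Sn$ as functions on $K$. Implied constants may depend on $n$ and $c$, and in almost sure statements also on the sample point. We write $\chi_E$ for the characteristic function of $E$, and $a\wedge b$ for $\min(a,b)$.

\medskip
\paragraph{\textbf{Coordinates}}
For $v\in\cC$ set $\bar v=(v_1,\dots,v_n)$ and
\[
r=\|\bar v\|,\qquad q=v_{n+2},\qquad y=\tfrac12(v_{n+2}+v_{n+1}),\qquad z=\tfrac12(v_{n+2}-v_{n+1}),\qquad\vartheta=2\sqrt{z/q}.
\]
Then $\vartheta(k(\bp,q))=\|\alpha_k-\bp/q\|$, and
\begin{equation}\label{eq:coord}
r^2=4yz,\qquad q=y+z,\qquad(q\vartheta)^2=r^2+4z^2,\qquad y=q(1-\vartheta^2/4).
\end{equation}
For $t\in\mathbb{R}$ and $b\in\mathbb{R}^n$ define $a_t,u_b\in G$ by
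\[
a_t(\bar v,y,z)=(\bar v,e^{-t}y,e^tz),\qquad u_b(\bar v,y,z)=(\bar v+zb,\ y+\tfrac12\bar v\cdot b+\tfrac14z\|b\|^2,\ z).
\]
Thus $a_tu_ba_{-t}=u_{e^{-t}b}$. Since $r\leq q\vartheta$ and $z=q\vartheta^2/4$, for $|t|,\|b\|\leq1$ we see that
\begin{equation}\label{eq:distort}
a_tu_b\text{ multiplies }q(v)\text{ and }\vartheta(v)\text{ by factors }\exp O\big(|t|+\|b\|\vartheta(v)\big).
\end{equation}
By the Iwasawa decomposition, $(t,b,k)\mapsto a_tu_bk$ is a diffeomorphism onto $G$. Hence, for a bounded interval $\mathcal T$ and measurable $F\geq0$,
\begin{equation}\label{eq:thicken}
\int_{\mathcal T}\int_{\|b\|\leq1}\int_KF(a_tu_bk\Gamma)\,d\mu_K\,db\,dt\ll_{\mathcal T}\int_\cX F\,d\mu .
\end{equation}

Let $P$ be the stabilizer of the ray $\{z=0\}\subset\cC$, and $U$ the horospherical subgroup expanded by $a_t$. For $t\geq0$, conjugation by $a_t$ does not expand $\mathrm{Lie}(P)$ and multiplies $\mathrm{Lie}(U)$ by $e^t$. Also $\mathrm{Lie}(G)=\mathrm{Lie}(P)\oplus\mathrm{Lie}(U)=\mathrm{Lie}(P)+\mathrm{Lie}(K)$.

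\medskip
\paragraph{\textbf{Decomposition of the counting function}}
Let $w(\rho)\coloneqq|\{l\geq1:l\rho<c\}|$, so that $c/\rho-1\leq w(\rho)<c/\rho$. A vector $(\bp,q)\in\cP$ has exactly $w(\|q\alpha-\bp\|)$ multiples that satisfy the Diophantine inequality defining $N_{T,c}(\alpha)$. For integers $j\geq0$ let $\cP^{j}=\{v\in\cP:e^j\leq q<e^{j+1}\}$ and
\[
W_j(\alpha)\coloneqq\sum_{(\bp,q)\in\cP^j}w(\|q\alpha-\bp\|).
\]
We compare this process with the stationary process on $(\cX,\mu)$ given by
\[
W^*(x)\coloneqq\sum_{v\in\cP_x,\ 1\leq y(v)<e}w(r(v)),\qquad W_j^*\coloneqq W^*\circ a_j .
\]

\section{Estimates for the counting functions}\label{sec:estimates}

\subsection{Siegel transform}
We quote three results of Kelmer and Yu. First, by \cite[Theorem 1.7]{KY23a} and the remark following it,
\begin{equation}\label{eq:count}
|\{v\in\cP:q\leq H\}|=\lambda_nH^n+O(H^{n-1/2}).
\end{equation}
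Next, write points of $\cC$ as $(q\alpha,q)$, and let $\vol$ be the $G$-invariant measure $n\lambda_nq^{n-1}dq\,d\nu(\alpha)$. By \cite[Theorem 1.1]{KY23b} and monotone convergence,
\begin{equation}\label{eq:mean}
\int_\cX\sum_{v\in\cP_x}f(v)\,d\mu(x)=\int_\cC f\,d\vol\qquad(f\geq0\text{ measurable}).
\end{equation}
The measure $\vol$ is a multiple of $d\bar v\,dy/y$. Comparing the two expressions as $y\to\infty$ gives
\begin{equation}\label{eq:cyl}
\vol\{r<\rho,\ Y\leq y<Y'\}=\omega_n\rho^n\log(Y'/Y).
\end{equation}
In particular $\E W^*=\sum_{l\geq1}\omega_n(c/l)^n=\zeta(n)\omega_nc^n$. We denote this number by $C$.

For integrable $f$ define the discrepancies
\[
D^*f(x)=\sum_{v\in\cP_x}f(v)-\int f\,d\vol,\qquad Df(x)=\sum_{v\in\Lambda_x}f(v)-\zeta(n)\int f\,d\vol,
\]
so that $Df=\sum_{l\geq1}D^*(f(l\,\cdot))$. The third result is the second moment formula \cite[Theorem 1.1]{KY23b}, combined with \cite[Theorem 1.2]{KY23a}. For real $f\in C_c^\infty(\cC)$,
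\begin{equation}\label{eq:second}
\|D^*f\|_2^2=c_nM(f)+O\Big(\int f^2\,d\vol\Big).
\end{equation}
Here $c_n=0$ if $n\not\equiv1\pmod8$. If $n\equiv1\pmod8$, then $c_n>0$ and, with $s=\frac{n+1}2$,
\[
M(f)=\sum_{d\geq0}\Big(\prod_{i=0}^{d-1}\frac{n-s+i}{s+i}\Big)\|\Pi_d\tilde f\|_{L^2(\nu)}^2,\qquad\tilde f(\alpha)=\int_0^\infty f(q\alpha,q)q^{s-1}dq,
\]
where $\Pi_d$ is the projection onto spherical harmonics of degree $d$. The product equals $\frac{n-1}{n-1+2d}$. By approximation in $L^2$, formula \eqref{eq:second} extends to bounded measurable $f$ of compact support. It is needed only for Theorems \ref{thm:psi} and \ref{thm:false}.

We claim no novelty for the next bound; see \cite[Corollary 1.2]{KY23b} and \cite{KY26}.

\begin{lem}\label{lem:var}
If $|f|\leq\chi_E$ and $\vol(E)<\infty$, then $\|D^*f\|_2^2\ll\vol(E)+\vol(E)^{2\theta}$.
\end{lem}

\begin{proof}
By Fatou's lemma we may assume that $f$ has compact support. Only the case $c_n>0$ needs an argument. There $M(f)\asymp\|\tilde f\|^2_{H^{-1/2}(\Sn)}\ll\|\tilde f\|_{L^{n/s}}^2$, by the dual of the Sobolev embedding $H^{1/2}\subset L^{2n/(n-1)}$. Since $q^{s-n}$ decreases, $\int_Jq^{s-1}dq\ll(\int_Jq^{n-1}dq)^{s/n}$ for all Borel sets $J\subset(0,\infty)$. Hence $\int|\tilde f|^{n/s}d\nu\ll\vol(E)$, and $s/n=\theta$.
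\end{proof}

\subsection{Tail estimates}

\begin{prop}\label{prop:tails}
For $i\neq j$ and $X,X'\geq0$,
\begin{equation}\label{eq:tails}
\nu(W_j>X)\ll(1+X)^{-n},\qquad\nu(W_i>X,\ W_j>X')\ll(1+X)^{-n}(1+X')^{-n}.
\end{equation}
Moreover, for $X\geq1$,
\begin{equation}\label{eq:tailstar}
\mu(W^*>X)=\omega_nc^nX^{-n}+O(X^{-n-1}).
\end{equation}
\end{prop}

\begin{proof}
Distinct vectors $(\bp,q),(\bp',q')\in\cP$ satisfy
\begin{equation}\label{eq:sep}
\Big\|\frac{\bp}q-\frac{\bp'}{q'}\Big\|^2=\frac{2(qq'-\bp\cdot\bp')}{qq'}\geq\frac2{qq'}.
\end{equation}
So a cap of radius $R\geq e^{-j-1}$ contains $O((Re^j)^n)$ points $\bp/q$ coming from $\cP^j$. In particular $|\cP^j|\ll e^{nj}$, and $W_j$ has $O(1)$ non-zero terms. Also, by \eqref{eq:sep}, at most one vector of $\cP^j$ has $\|q\alpha-\bp\|<1/3$. Writing $\rho_j(\alpha)=\min_{\cP^j}\|q\alpha-\bp\|$, we obtain
\[
W_j=w(\rho_j)+O(1),\qquad\nu(\rho_j<\rho)\ll\rho^n.
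\]
This proves the first bound.

For the second, it now suffices to show that $\nu(\rho_i<\rho,\ \rho_j<\rho')\ll(\rho\rho')^n$ when $i<j$ and $\rho,\rho'\leq1/3$. Suppose that $(\bp,q)\in\cP^i$ and $(\bp',q')\in\cP^j$ realize this event at some $\alpha$. Then
\[
\frac{\sqrt2}{q'}\leq\Big\|\frac{\bp}q-\frac{\bp'}{q'}\Big\|\leq\frac\rho q+\frac{\rho'}{q'}.
\]
Hence $\rho/q\geq1/q'\geq e^{-j-1}$, and $\bp'/q'$ lies within $2\rho/q$ of $\bp/q$. Each $(\bp,q)$ therefore has $O((\rho e^{j-i})^n)$ possible partners. The event has measure $\ll e^{ni}(\rho e^{j-i})^n(\rho'e^{-j})^n$, as required.

For distinct $v,v'\in\cP_x$, the negative of their Lorentz product is a positive integer, and it equals $\frac12yy'\|\bar v/y-\bar v'/y'\|^2$. Thus the analogue of \eqref{eq:sep} holds. Let $\rho^*(x)$ be the least value of $r$ on $\cP_x\cap\{1\leq y<e\}$. As before, $W^*=w(\rho^*)+O(1)$, and at most one vector of this set has $r<1/3$. By \eqref{eq:mean} and \eqref{eq:cyl}, $\mu(\rho^*<\rho)=\omega_n\rho^n$ for $\rho\leq1/3$. This gives \eqref{eq:tailstar}.
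\end{proof}

\subsection{Stability under small perturbations}

\begin{lem}\label{lem:stable}
Let $\eps>0$ be small.
\begin{enumerate}
\item If $k_0\in K$ and $\|k_0-I\|\leq\eps e^{-i}$, then
\[
\mu_K\{k:W_j(k_0k)\neq W_j(k)\text{ for some }j<i\}\ll\eps^{1/2}.
\]
\item If $h\in P$, $\|h-I\|\leq\eps$ and $e^{-j}\leq\eps$, then
\[
\mu_K\{k:W^*(ha_jk\Gamma)\neq W_j(k)\}\ll\eps^{1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $w$ is locally constant off $\Sigma=\{0\}\cup\{c/l:l\geq1\}$, and the $\eps$-neighbourhood of $\Sigma$ has length $O(\eps^{1/2})$. Since $n\geq2$, the distance from a fixed point of $\Sn$ has density $O(\rho^{n-1})$ under $\nu$. So, for each $(\bp,q)\in\cP$,
\begin{equation}\label{eq:shell}
\nu\{\alpha:\operatorname{dist}(\|q\alpha-\bp\|,\Sigma)\ll\eps\}\ll q^{-n}\eps^{1/2}.
\end{equation}

(1) For vectors in $\cP^j$, replacing $k$ by $k_0k$ changes $\|q\alpha_k-\bp\|$ by $O(\eps e^{j-i})$. Apply \eqref{eq:shell} with $\eps e^{j-i}$ in place of $\eps$, and sum over $\cP^j$ and over $j<i$.

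(2) Suppose that $v\in k\cP$ contributes to one of the two sums. In either case \eqref{eq:coord} gives $\|a_jv\|\ll1$. Hence $z(v)\ll e^{-j}\leq\eps$, and
\[
r(ha_jv)=q(v)\vartheta(v)+O(\eps),\qquad y(ha_jv)=e^{-j}q(v)+O(\eps).
\]
In particular $q\asymp e^j$ and $q\vartheta\ll1$. The two contributions of $v$ agree unless $q\vartheta$ is within $O(\eps)$ of $\Sigma$, or $e^{-j}q$ is within $O(\eps)$ of $1$ or $e$. The first alternative has total measure $O(\eps^{1/2})$ by \eqref{eq:shell}. By \eqref{eq:count}, the second concerns $O(\eps^{1/2}e^{nj})$ vectors of $\cP$, and each of them contributes only on a set of measure $O(e^{-nj})$.
\end{proof}

\section{Effective decoupling and Gaussian approximation}

\subsection{Decoupling in total variation}
The flow $a_t$ is exponentially mixing \cite[\S2.4]{KM96}: there are $\delta_0>0$ and an $L^2$-Sobolev norm $\mathcal S$ such that, for smooth $f_1,f_2$ and $t\geq 0$,
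\begin{equation}\label{eq:mixing}
\Big|\int(f_1\circ a_t)f_2\,d\mu-\int f_1\,d\mu\int f_2\,d\mu\Big|\ll e^{-\delta_0t}\mathcal S(f_1)\mathcal S(f_2).
\end{equation}
Let $\hgt(x)=\min\{\|g\|:x=g\Gamma\}$. The part of a finite-volume hyperbolic $(n+1)$-orbifold at distance more than $d$ from a base point has volume $O(e^{-nd})$, so $\mu(\hgt>X)\ll X^{-n}$. For $i\geq0$ and $|t|,\|b\|\leq1$ we have $\hgt(a_ia_tu_bk\Gamma)\asymp\hgt(a_ik\Gamma)$. Therefore \eqref{eq:thicken} gives, uniformly in $i$,
\begin{equation}\label{eq:nondiv}
\mu_K\{k:\hgt(a_ik\Gamma)>X\}\ll X^{-n}.
\end{equation}

\begin{prop}\label{prop:decouple}
There is $\delta>0$ such that, for all integers $i,m\geq0$ and $L\geq1$, the joint law of
\[
\mathbf U=(W_j)_{0\leq j<i}\quad\text{and}\quad\mathbf V=(W_{i+m+j})_{0\leq j<L}
\]
is within $O(Le^{-\delta m})$, in total variation, of the product of the laws of $\mathbf U$ and $\mathbf W=(W_j^*)_{0\leq j<L}$.
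\end{prop}

\begin{proof}
We may assume that $m$ is large. Let $\Phi$ be any function of the two blocks with values in $[0,1]$. Put $t=i+m$ and $\eps=e^{-\delta_1m}$, with $\delta_1\in(0,1]$ to be chosen.

Let $g_1,g_2\in G$ lie within $\eps$ of the identity. We claim that
\begin{equation}\label{eq:commute}
g_1a_mg_2a_i=ha_tk_0,\qquad h\in P,\quad k_0\in K,\quad\|h-I\|\ll\eps,\quad\|k_0-I\|\ll\eps e^{-i}.
\end{equation}
Write $g_1=h_1n_1$ and $(a_{-m}n_1a_m)g_2=h_2n_2$, with $h_1,h_2\in P$ and $n_1,n_2\in U$ all within $O(\eps)$ of the identity. Then $a_{-i}n_2a_i=h_3k_0$, with $h_3\in P$ and $k_0\in K$ within $O(\eps e^{-i})$ of the identity. The claim holds with $h=h_1(a_mh_2a_{-m})(a_th_3a_{-t})$.

For $j\geq 0$ we have $a_jha_t=(a_jha_{-j})a_{t+j}$ and $\|a_jha_{-j}-I\|\ll\eps$. By Lemma \ref{lem:stable} and \eqref{eq:commute}, outside a set of $k$ of measure $O(L\eps^{1/2})$,
\[
\mathbf U(k_0k)=\mathbf U(k)\quad\text{and}\quad\mathbf V(k_0k)=\mathbf W(g_1a_mg_2a_ik\Gamma).
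\]
Choose a smooth probability density $\phi$ on $G$, supported within $\eps$ of the identity, whose derivatives of any fixed order are $\ll\eps^{-O(1)}$. Substituting $k_0k$ for $k$ and averaging over $g_1,g_2$, we get
\begin{equation}\label{eq:averaged}
\int_K\Phi(\mathbf U,\mathbf V)\,d\mu_K=\int_K\iint F_k(g_1a_mg_2x_k)\phi(g_1)\phi(g_2)\,dg_1dg_2\,d\mu_K(k)+O(L\eps^{1/2}),
\end{equation}
where $F_k(x)=\Phi(\mathbf U(k),\mathbf W(x))$ and $x_k=a_ik\Gamma$.

Fix $k$ with $\hgt(x_k)\leq1/\eps$. By \eqref{eq:nondiv}, this excludes a set of measure $O(\eps^n)$. Write $x_k=g_0\Gamma$ with $\|g_0\|\leq1/\eps$. With Haar measure normalized compatibly with $\mu$, the inner double integral in \eqref{eq:averaged} equals $\int(f_1\circ a_m)f_2\,d\mu$, where
\[
f_1(x)=\int_GF_k(gx)\phi(g)\,dg,\qquad f_2(g\Gamma)=\sum_{\gamma\in\Gamma}\phi(g\gamma g_0^{-1}).
\]
Derivatives of $f_1$ fall on $\phi$, and $0\leq F_k\leq1$. Hence $\mathcal S(f_1)\ll\eps^{-O(1)}$, independently of $\Phi$ and $L$. If $\gamma$ and $\gamma'$ both contribute to $f_2(g\Gamma)$, then the integer matrix $\gamma^{-1}\gamma'$ has norm $O(\eps^{-2})$. So the sum has $\ll\eps^{-O(1)}$ terms, and $\mathcal S(f_2)\ll\eps^{-O(1)}$.

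Since $\int f_1\,d\mu=\int F_k\,d\mu$ and $\int f_2\,d\mu=1$, estimate \eqref{eq:mixing} gives, for some $A=A(n)$,
\[
\int_K\Phi(\mathbf U,\mathbf V)\,d\mu_K=\int_K\int_\cX\Phi(\mathbf U(k),\mathbf W(x))\,d\mu\,d\mu_K+O(L\eps^{1/2}+\eps^{-A}e^{-\delta_0m}).
\]
Take $\delta_1=\min(1,\delta_0/(A+1))$.
\end{proof}

Taking $i=0$, we see that $(W_{m+j})_{0\le j<L}$ converges in total variation to $(W^*_j)_{0\le j<L}$ as $m\to\infty$. In particular, \eqref{eq:tails} also holds for the process $(W_j^*)$.

\subsection{The variance}

\begin{prop}\label{prop:variance}
If $n\geq3$, there is $\sigma>0$ such that $\Var(\sum_{j<L}W_j^*)=\sigma^2L+O(1)$. If $n=2$, then uniformly in $L,X\geq1$,
\[
\Var\Big(\sum_{j<L}W_j^*\wedge X\Big)=L\big(2\beta\log X+O(1)\big).
\]
\end{prop}

\begin{proof}
Let $m\geq1$. Apply Proposition \ref{prop:decouple} to the pair $(W_i,W_{i+m})$ and let $i\to\infty$. This shows that the law $\pi$ of $(W_0^*,W_m^*)$ is within $O(e^{-\delta m})$ of the product $\pi'$ of its marginals. By \eqref{eq:tails}, the product of the two coordinates is bounded in $L^{3/2}(\pi+\pi')$, uniformly in $m$. H\"older's inequality with respect to $|\pi-\pi'|$ gives
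\[
|\Cov(W_0^*\wedge X,\ W_m^*\wedge X)|\ll e^{-\delta m/3}\qquad(1\leq X\leq\infty).
\]
For $n=2$, \eqref{eq:tailstar} gives $\Var(W^*\wedge X)=2\beta\log X+O(1)$, and the claim follows. For $n\geq3$ we have $W^*\in L^2$, and the asymptotic formula holds with $\sigma^2=\Var W^*+2\sum_{m\geq1}\Cov(W_0^*,W_m^*)$.

To prove that $\sigma>0$, we use an argument familiar from the study of bounded remainder sets \cite{Pet73}. For real $t\geq0$ put
\[
S_t^*(x)=\sum_{v\in\cP_x,\ 1\leq y(v)<e^t}w(r(v)).
\]
This function is integer-valued and non-decreasing in $t$, and $S^*_{t+t'}=S^*_t+S^*_{t'}\circ a_t$. Suppose that $\sigma=0$. Then $S_t^*-Ct$ is bounded in $L^2$ for integer $t$, and hence for all $t\geq0$.

Take $t_0=1/(2C)$. The ergodic sums of $S^*_{t_0}-\frac12$ under $a_{t_0}$ are bounded in $L^2$. Taking a weak limit of their Ces\`aro means, we find a real $f\in L^2(\mu)$ with $S_{t_0}^*-\frac12=f-f\circ a_{t_0}$. Then $e^{2\pi if}$ is an eigenfunction of $a_{t_0}$ with eigenvalue $-1$. This contradicts mixing.
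\end{proof}

\subsection{Approximation by Brownian motion}
Split $\{0,1,2,\dots\}$ into consecutive intervals $I_1,J_1,I_2,J_2,\dots$ with
\[
|I_i|=\lceil i^{1/10}\rceil,\qquad|J_i|=\lceil\log^2(i+1)\rceil,\qquad T_i\coloneqq\sum_{l\leq i}(|I_l|+|J_l|)\asymp i^{11/10}.
\]

\begin{lem}\label{lem:indep}
On an extension of $(\Sn,\nu)$ there are independent vectors $\mathbf V_i$, distributed as $(W_j^*)_{0\le j<|I_i|}$, such that almost surely $\mathbf V_i=(W_j)_{j\in I_i}$ for all large $i$. The same holds for the intervals $J_i$.
\end{lem}

\begin{proof}
This is Berbee's coupling \cite{Ber79}. Condition on $(W_j)_{j\leq\max I_{i-1}}$. Using a fresh uniform random variable, couple $(W_j)_{j\in I_i}$ maximally with a vector $\mathbf V_i$ whose conditional law is the stationary one. Then $\mathbf V_i$ is independent of $(\mathbf V_1,\dots,\mathbf V_{i-1})$. By Proposition \ref{prop:decouple}, the coupling fails with probability $O(|I_i|e^{-\delta|J_{i-1}|})$, which is summable. For the intervals $J_i$ the bound is $O(|J_i|e^{-\delta|I_i|})$.
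\end{proof}

We also need two facts from probability. The first is Sakhanenko's theorem \cite{Sak85}; see also \cite{Sha95}. Let $\xi_i$ be independent and centred, let $R_i\uparrow\infty$, and suppose that $\sum R_i^{-p}\E|\xi_i|^p<\infty$ for some $p>2$. Then on an extension of the probability space there is a standard Brownian motion $B$ with
\begin{equation}\label{eq:sakh}
\sum_{l\leq i}\xi_l=B\Big(\sum_{l\leq i}\Var\xi_l\Big)+o(R_i)\quad\text{almost surely.}
\end{equation}
The second is \cite[Lemma 1.2.1]{CR81}: for $0<d\leq A$ and $X>0$,
\begin{equation}\label{eq:incr}
\mathbb P\Big(\sup_{0\le t\leq A,\ 0\leq t'\leq d}|B(t+t')-B(t)|>X\sqrt d\Big)\ll\frac Ad\,e^{-X^2/3}.
\end{equation}

For $j\in I_i\cup J_i$ define $\overline W_j=W_j\wedge X_i$, where $X_i=\sqrt{T_i}$ if $n=2$ and $X_i=\infty$ if $n\geq3$. Let
\[
\overline S(T)=\sum_{j<T}\overline W_j,\qquad Z(T)=\sum_{j<T}(W_j-\overline W_j).
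\]
Thus $Z$ is non-negative and non-decreasing, and it vanishes if $n\geq3$.

\begin{prop}\label{prop:BM}
On an extension of $(\Sn,\nu)$ there is a standard Brownian motion $B$ such that the following holds almost surely as $T\to\infty$. If $n\geq3$, then $N_{T,c}-CT=B(\sigma^2T)+O(T^{7/15})$. If $n=2$, then
\begin{equation}\label{eq:BMtwo}
Z(T/2)-O(\sqrt T\log^{1/3}T)\leq N_{T,c}-CT-B(\beta T\log T)\leq Z(2T)+O(\sqrt T\log^{1/3}T).
\end{equation}
\end{prop}

\begin{proof}
Put $p=5/2$ and $R_i=i^{0.51}$ if $n\geq3$. Put $p=4$ and $R_i=\sqrt{T_i}\log^{1/3}T_i$ if $n=2$. In the first case $R_i\ll T_i^{7/15}$, and in both cases $R_i\gg i^{0.51}$.

\emph{Step 1: moments of the blocks.} We claim that
\begin{equation}\label{eq:blockmoment}
\sum_iR_i^{-p}\,\E\Big(\sum_{j\in I_i\cup J_i}W_j\wedge X_i\Big)^p<\infty,
\end{equation}
and that the same holds with $W_j^*$ in place of $W_j$. Write $L=T_i-T_{i-1}\ll i^{1/10}$. If $n\geq3$, the expectation is $O(L^{5/2})$ by \eqref{eq:tails}, so the terms of the series are $O(i^{-1.025})$.

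If $n=2$, let $Y_1\geq Y_2$ be the two largest summands in the block. By \eqref{eq:tails}, $\E Y_1^4\ll LX_i^2$ and $\E Y_2^4\ll L^2\log(2X_i)$. The block sum is at most $Y_1+LY_2$, so its fourth moment is $\ll LT_i+L^6\log T_i\ll LT_i$. The series is therefore dominated by $\sum(T_i-T_{i-1})/(T_i\log^{4/3}T_i)$, which converges.

\emph{Step 2: reduction to $\overline S(T_i)$.} By \eqref{eq:tails} and the Borel--Cantelli lemma, almost surely $\max_{j<T}W_j\leq T$ for large $T$. If also $j\leq T-\log T-2$, then every multiple counted by $W_j$ has denominator less than $Te^{j+1}<\cosh T$. Hence, for large $i$ and $T_{i-1}<T\leq T_i$,
\[
\sum_{j<T_{i-2}}W_j\leq N_{T,c}\leq\sum_{j<T_i}W_j .
\]
By \eqref{eq:blockmoment}, $\overline S(T_i)-\overline S(T_{i-2})=o(R_i)$ almost surely. Thus
\begin{equation}\label{eq:reduce}
Z(T/2)-O(R_i)\leq N_{T,c}-CT-\big(\overline S(T_i)-CT_i\big)\leq Z(2T)+O(R_i).
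\end{equation}

\emph{Step 3: independent blocks.} Truncate the entries of $\mathbf V_i$ at $X_i$, add them and subtract the mean; call the result $\xi_i$. Define $\xi_i'$ in the same way from the intervals $J_i$. If $n=2$, then $\E(W^*\wedge X_i)=C+O(T_i^{-1/2})$, and $\sum_{l\leq i}(T_l-T_{l-1})T_l^{-1/2}\ll\sqrt{T_i}$. So in all dimensions Lemma \ref{lem:indep} gives
\[
\overline S(T_i)-CT_i=\sum_{l\leq i}\xi_l+\sum_{l\leq i}\xi_l'+O(R_i).
\]
The $\xi_i'$ are independent, and $\Var\xi_i'\ll\log^3(i+1)$ by Proposition \ref{prop:variance}. By Kolmogorov's strong law, the second sum is $o(R_i)$. By Step 1, \eqref{eq:sakh} applies to the first sum. For $T_{i-1}<T\leq T_i$, Proposition \ref{prop:variance} gives
\[
\sum_{l\leq i}\Var\xi_l=\begin{cases}\sigma^2T+O(i\log^2i)&n\geq3,\\ \beta T\log T+O(T_i)&n=2.\end{cases}
\]
Apply \eqref{eq:incr} on each dyadic range of $i$. If $n\geq3$, take $d\asymp i\log^2i$ and $X\asymp\log i$. If $n=2$, take $d\asymp T_i$ and $X\asymp\log^{1/3}i$, and note that $A/d\ll\log i$. The resulting probabilities are summable over the dyadic ranges. So dropping the error terms in the last display changes the value of $B$ by $O(R_i)$ almost surely. Together with \eqref{eq:reduce}, this proves the proposition.
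\end{proof}

\begin{lem}\label{lem:Z}
If $n=2$, then $\nu(Z(T)>X)\ll T/X^2$ for all $T\geq1$ and $X>0$.
\end{lem}

\begin{proof}
Put $Z_j=W_j-\overline W_j$, so that $Z_j\leq\max(0,W_j-\sqrt{j+1})$. Integrating \eqref{eq:tails} gives $\E Z_iZ_j\ll((i+1)(j+1))^{-1/2}$ for $i\neq j$. Hence $Y=\sum_{i\neq j;\ i,j<T}Z_iZ_j$ has mean $O(T)$. Also $Y\geq Z(T)(Z(T)-\max_{j<T}Z_j)$. So $Z(T)>X$ forces $\max_{j<T}W_j>X/2$ or $Y>X^2/2$. Both events have measure $O(T/X^2)$.
\end{proof}

\section{Sharp estimates for the counting functions}\label{sec:proofs}

\subsection{The Dirichlet exponent}
Proposition \ref{prop:BM} and Lemma \ref{lem:Z} show that $N_{T,c}/T\to C$ in measure, so $C_{c,n}=C$.

\begin{proof}[Proof of Theorem \ref{thm:high}]
Combine Propositions \ref{prop:variance} and \ref{prop:BM} with the law of the iterated logarithm for $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
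(1) By Lemma \ref{lem:Z}, $Z(2T)/\sqrt{T\log T}\to0$ in measure. Now apply \eqref{eq:BMtwo}.

(2) Put $\cL(T)=\sqrt{T\log T\log\log T}$. By \eqref{eq:BMtwo} and the law of the iterated logarithm for $B$, almost surely
\begin{equation}\label{eq:envelope}
Z(T/2)-(\sqrt{2\beta}+o(1))\cL(T)\leq\Delta_T\leq Z(2T)+(\sqrt{2\beta}+o(1))\cL(T).
\end{equation}
Hence the lower limit is at least $-\sqrt{2\beta}$.

For the reverse inequality, fix a large $A$ and a small $\eps>0$, and put $t_l=\beta A^l\log A^l$. The events
\[
B(t_l)-B(t_{l-1})<-\sqrt{2(1-2\eps)(t_l-t_{l-1})\log l}
\]
are independent, with probability at least $l^{\eps-1}$ for large $l$. Almost surely, the number of $l\leq m$ for which they occur is $\gg m^\eps$ for large $m$.

On the other hand, the events $\mathcal E_l=\{Z(2A^l)>\sqrt{t_l}\}$ have probability $O(1/l)$ by Lemma \ref{lem:Z}. So $\sum l^{-\eps}\chi_{\mathcal E_l}$ converges almost surely, and by Kronecker's lemma only $o(m^\eps)$ of the $\mathcal E_l$ with $l\leq m$ occur. Thus, for infinitely many $l$, the first event occurs and $\mathcal E_l$ does not.

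For large $l$ we have $|B(t_{l-1})|\leq2\sqrt{t_l\log l/A}$, and $\sqrt{t_l\log l}\sim\sqrt\beta\,\cL(A^l)$. Therefore \eqref{eq:BMtwo} gives
\[
\liminf_{T\to\infty}\frac{\Delta_T}{\cL(T)}\leq-\sqrt{2\beta(1-2\eps)(1-1/A)}+2\sqrt{\beta/A}.
\]
Let $A\to\infty$ and $\eps\to0$.

(3) Write $\varphi(T)^2=g(u)\,T\log T$ with $u=\log\log T$. Then $g$ is non-decreasing, and the integral in question is $\int^\infty du/g(u)$.

Suppose that it converges. Then $u/g(u)\to0$, that is, $\cL=o(\varphi)$. For each $\eps>0$, Lemma \ref{lem:Z} gives
\[
\sum_l\nu\big(Z(2^{l+2})>\eps\varphi(2^l)\big)\ll_\eps\sum_l2^l\varphi(2^l)^{-2}<\infty.
\]
So $Z(2T)=o(\varphi(T))$ almost everywhere, and \eqref{eq:envelope} gives $\Delta_T=o(\varphi(T))$.

Suppose that it diverges. Then so does $\int^\infty du/\max(g(u),u)$. Indeed, either $g(u)>u$ for all large $u$, or $g(u_0)\leq u_0$ for arbitrarily large $u_0$, and then each interval $[u_0/2,u_0]$ contributes at least $1/2$. We may therefore assume that $\varphi\geq\cL$.

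Fix $A\geq1$ and put $Y_i=A\varphi(2T_i)$. By \eqref{eq:tails}, \eqref{eq:tailstar} and Bonferroni's inequality, for large $i$ some entry of $\mathbf V_i$ exceeds $Y_i$ with probability at least
\[
|I_i|\,\mu(W^*>Y_i)-O(|I_i|^2Y_i^{-4})\gg_A(T_{i+1}-T_i)\,\varphi(2T_i)^{-2}.
\]
These events are independent, and their probabilities have infinite sum. By Lemma \ref{lem:indep}, almost surely $Z(T_i)\geq Y_i-\sqrt{T_i}$ infinitely often. Taking $T=2T_i$ in \eqref{eq:envelope} gives $\limsup\Delta_T/\varphi(T)\geq A-\sqrt{2\beta}$, and $A$ is arbitrary.
\end{proof}

\subsection{General approximating functions}
The next lemma is a two-parameter form of the dyadic argument of Rademacher, Menshov and Schmidt.

\begin{lem}\label{lem:max}
Let $V\geq2$ and $m\leq V$. Let $\emptyset=E_0,E_1,\dots,E_m$ be Borel subsets of $\cC$ with $\sum_i\vol(E_i\triangle E_{i-1})\leq V$. Then $\cM=\max_i\sup_{Y>0}|D\chi_{E_i\cap\{y\leq Y\}}|$ satisfies
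\[
\mu(\cM>X)\ll X^{-2}V^{2\theta}\log^6V+V^{-n-1}\qquad(X>0).
\]
\end{lem}

\begin{proof}
Repeating the last set, we may assume instead that $m$ is a power of $2$ in $[V,2V]$. The set $\Omega=\bigcup E_i$ has volume at most $V$. Cut it along level sets of $y$ into $m$ slices of equal volume, and let $\Omega_j$ be the union of the first $j$ slices. Each slice has volume at most $1$, so by monotonicity of the number of lattice points,
\[
\cM\leq\max_{i,j}|D\chi_{E_i\cap\Omega_j}|+\zeta(n).
\]

Put $D'f=\sum_{l\leq V^{n+2}}D^*(f(l\,\cdot))$. By \eqref{eq:mean}, the set of $x$ such that $l\cP_x$ meets $\Omega$ for some $l>V^{n+2}$ has measure $O(V^{-n-1})$. Off this set we may replace $D$ by $D'$ at a cost $O(1)$. Since $n\geq2$, Lemma \ref{lem:var} gives
\[
\|D'f\|_2^2\ll\big(\vol(E)+\vol(E)^{2\theta}\big)\log^2V\qquad\text{if }|f|\leq\chi_E.
\]

For dyadic subintervals $I=(i,i']$ and $J=(j,j']$ of $(0,m]$, let
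\[
f_{IJ}=(\chi_{E_{i'}}-\chi_{E_i})(\chi_{\Omega_{j'}}-\chi_{\Omega_j}).
\]
When the lengths of $I$ and $J$ are fixed, the volumes of the sets $\{f_{IJ}\neq0\}$ add up to at most $V$. As $2\theta\geq1$, summing over all lengths gives $\sum_{I,J}\|D'f_{IJ}\|_2^2\ll V^{2\theta}\log^4V$. Each $\chi_{E_i\cap\Omega_j}$ is a sum of $O(\log^2V)$ distinct functions $f_{IJ}$. The Cauchy--Schwarz and Chebyshev inequalities finish the proof.
\end{proof}

Let $E(H)=\{v\in\cC:q\leq H,\ \vartheta<\psi(q)\}$. Then
\[
N_\psi(\alpha_k,H)=|k\Lambda_0\cap E(H)|,\qquad\vol E(H)=\omega_n\Psi(H)+O(\Psi_2(H)).
\]
Monotonicity of $\psi$ gives, for $A\geq1$,
\begin{equation}\label{eq:doubling}
\Psi_i(AH)\leq A^n\Psi_i(H),\qquad H^n\psi(H/A)^{n+i}\ll_A\Psi_i(H).
\end{equation}

\begin{lem}\label{lem:sandwich}
There is $\eps_0>0$ with the following property. Given $0<\eps,\eta\leq\eps_0$, there are Borel sets $E^\pm\subset\cC$, and numbers $H^\pm\asymp H$ for every $H>0$, such that the sets $E^\pm(H)\coloneqq E^\pm\cap\{y\leq H^\pm\}$ satisfy
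\begin{gather*}
E^-(H)\subset a_tu_bE(H)\subset E^+(H)\qquad(|t|\leq\eps,\ \|b\|\leq\eta),\\
\vol(E^+(H)\setminus E^-(H))\ll\eps\Psi(H)+\eta\Psi_1(H)+\Psi_2(H).
\end{gather*}
The implied constants depend only on $n$.
\end{lem}

\begin{proof}
Let $A$ be a large constant. For $j\in\mathbb{Z}$ put $\gamma_j=A(\eps+\eta\psi(2^{j-1}))$, and choose $\eps_0$ so that always $e^{\gamma_j}\leq5/4$. Define
\begin{align*}
E^\pm&=\bigcup_{j}\big\{2^j\leq q<2^{j+1},\ \vartheta<e^{\pm\gamma_j}\psi(e^{\mp\gamma_j}q)\big\},\\
H^\pm&=H\exp\big(\pm A(\eps+\eta\psi(H/4)+\psi(H/4)^2)\big).
\end{align*}

Let $v'=a_tu_bv$, with $2^j\leq q(v')<2^{j+1}$. If $v\in E(\infty)$ or $v'\in E^-$, then $\vartheta(v)\ll\psi(2^{j-1})$. By \eqref{eq:distort}, both $q$ and $\vartheta$ then change by factors in $[e^{-\gamma_j},e^{\gamma_j}]$. Since $\psi$ is monotone, this gives $E^-\subset a_tu_bE(\infty)\subset E^+$.

For $v\in E(\infty)$, \eqref{eq:coord} and \eqref{eq:distort} show that $y(v')/q(v)$ is at most $4$ and equals $\exp O(\eps+\eta\vartheta+\vartheta^2)$. Moreover $\vartheta(v)\leq\psi(H/4)$ whenever $q(v)\geq H/4$. So $q(v)\leq H$ implies $y(v')\leq H^+$, and $q(v)>H$ implies $y(v')>H^-$. This proves the inclusions.

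For the volume, note that
\[
\int_{2^j}^{2^{j+1}}\big(\psi(e^{-\gamma_j}q)^n-\psi(e^{\gamma_j}q)^n\big)\frac{dq}q\leq2\gamma_j\psi(2^{j-1})^n.
\]
So the part of $E^+\setminus E^-$ with $2^j\leq q<2^{j+1}$ has volume $O(\gamma_j2^{nj}\psi(2^{j-1})^n)$. On $E^+$ we have $q\leq2y$, so only the $j$ with $2^j\ll H$ matter. Comparing with integrals over $[2^{j-2},2^{j-1}]$ and using \eqref{eq:doubling}, we bound their total by $O(\eps\Psi(H)+\eta\Psi_1(H))$.

What remains is $E^-\cap\{H^-<y\leq H^+\}$, on which $r\ll H\psi(H^-)$. By \eqref{eq:cyl} and \eqref{eq:doubling}, its volume also satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
Let $V$ be a large power of $2$, and define $H_0$ by $\Psi(H_0)=V$. Put $V_i=\Psi_i(H_0)\leq V$ and
\[
\cR=V^\theta+V^{\frac{2\theta}{n+2}}V_1^{\frac n{n+2}},\qquad\eta=\eps_0\min\big(1,(V^\theta/V_1)^{\frac2{n+2}}\big),\qquad\eps=\eps_0\frac{V^\theta+\eta V_1+V_2}{3V}.
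\]
Then $V^{-1}\ll\eps,\eta\leq\eps_0$. Also $\eta^{-n/2}V^\theta\ll\cR$ and $\eps V\ll\cR+V_2$.

Apply Lemma \ref{lem:sandwich}. Choose $H_1\asymp H_0$ so large that $H^+\leq H_1^-$ for all $H\leq H_0$, and set $F^\pm=E^\pm(H_1)$. Both $E(H_1)$ and $a_\eps E(H_1)$ lie between $F^-$ and $F^+$. Hence
\[
\vol(a_\eps F^\pm\triangle F^\pm)\leq2\vol(F^+\setminus F^-)\ll\eps V,
\]
and $\vol F^\pm\ll V$. So Lemma \ref{lem:max} applies, with a constant multiple of $V$ in place of $V$, to each of the two sequences $(a_{l\eps}F^\pm)_{0\leq l\leq1/\eps}$. Let $\cM$ be the larger of the two maximal functions.

Let $0\leq t\leq1$, $\|b\|\leq\eta$, $l=\lfloor t/\eps\rfloor$ and $x=a_tu_bk\Gamma$. For $H\leq H_0$, the number $N_\psi(\alpha_k,H)=|\Lambda_x\cap a_tu_bE(H)|$ lies between the numbers of points of $\Lambda_x$ in the two sets
\[
a_{l\eps}E^\pm(H)=a_{l\eps}F^\pm\cap\{y\leq e^{-l\eps}H^\pm\}.
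\]
Both sets have volume $\omega_n\Psi(H)+O(\eps V)$. Therefore, for all such $t$ and $b$,
\begin{equation}\label{eq:supH}
\sup_{H\leq H_0}|N_\psi(\alpha_k,H)-\zeta(n)\omega_n\Psi(H)|\leq\cM(a_tu_bk\Gamma)+O(\cR+V_2).
\end{equation}
By \eqref{eq:thicken}, the set of $k$ for which $\cM(a_tu_bk\Gamma)>\cR\log^4V$ for all these $t,b$ has measure
\[
\ll\eta^{-n}\mu(\cM>\cR\log^4V)\ll\log^{-2}V+V^{-1}.
\]
This is summable over powers of $2$. So for almost every $k$ and all large $V$, the left side of \eqref{eq:supH} is $O(\cR\log^4V+V_2)$.

Given $H$, choose $V$ with $V/2<\Psi(H)\leq V$. Then $V_i-\Psi_i(H)\leq\psi(H)^i\Psi(H)\leq\Psi_i(H)$, and the first assertion follows.

Finally, let $\psi(q)\ll q^{-n/(n+2)}$. Then $\Psi(q)\ll q^{2n/(n+2)}$, so $\psi\ll\Psi^{-1/2}$. Hence $\Psi_2\leq\Psi_1=\int\psi\,d\Psi\ll\Psi^{1/2}$, which gives the second assertion.
\end{proof}

\subsection{The exceptional dimensions}

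\begin{proof}[Proof of Theorem \ref{thm:false}]
Let $s=\frac{n+1}2=n\theta$ and $\rho_j=e^{(1-\tau)j}$. Consider the sets
\[
F_j=\{v\in\cC:e^j<y\leq e^{j+1},\ r<y^{1-\tau}\}=\rho_j\,a_{-\tau j}F_0 .
\]

\emph{Step 1: a secondary term on $\cX$.} For $\rho>0$ put $f_\rho=\rho^{-s}\chi_{\rho F_0}$. The function $\tilde f_\rho$ is non-zero and does not depend on $\rho$, while $\int f_\rho^2\,d\vol\ll\rho^{-1}$. So \eqref{eq:second} gives
\[
\|D^*f_\rho-D^*f_{\rho'}\|_2^2\ll\frac1\rho+\frac1{\rho'},\qquad\|D^*f_\rho\|_2^2=c_nM(f_1)+O(\rho^{-1}).
\]
Hence $D^*f_\rho$ converges in $L^2(\mu)$, as $\rho\to\infty$, to some $\Xi\neq0$, and $\|D^*f_\rho-\Xi\|_2\ll\rho^{-1/2}$ for all $\rho>0$. The function $\Xi$ has mean zero, so it is not constant. From $D\chi_{\rho F_0}=\sum_{l\geq1}(\rho/l)^sD^*f_{\rho/l}$ we get $\|D\chi_{\rho F_0}-\zeta(s)\rho^s\Xi\|_2\ll\rho^{n/2}$. Thus
\begin{equation}\label{eq:secondary}
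\|\rho_j^{-s}D\chi_{F_j}-\zeta(s)\,\Xi\circ a_{\tau j}\|_2\to0 .
\end{equation}

\emph{Step 2: transfer to the sphere.} Write $c=e^{-(1-\tau)t}$, with $t$ in a bounded interval $\mathcal T$. For the corresponding $\psi$, let $E_{j,t}=E(e^{j+1+t})\setminus E(e^{j+t})$. For large $j$ this set is given by
\[
e^j<e^{-t}q\leq e^{j+1},\qquad q\vartheta<(e^{-t}q)^{1-\tau}.
\]
Let $\|b\|\leq1$ and $v'=a_tu_bv$. If $v\in E_{j,t}$ or $v'\in F_j$, then $\vartheta(v)\ll e^{-\tau j}$, and so
\[
y(v')=e^{-t}q(v)\big(1+O(e^{-\tau j})\big),\qquad r(v')=q(v)\vartheta(v)\big(1+O(e^{-\tau j})\big).
\]
Hence $a_tu_bE_{j,t}\triangle F_j$ lies in a set that is independent of $t$ and $b$ and has volume $O(e^{-\tau j}\rho_j^n)$. This is $o(\rho_j^s)$, because $(1-\tau)\frac{n-1}2<\tau$. Define
\[
Y_j(t,k)=\rho_j^{-s}\big(|k\Lambda_0\cap E_{j,t}|-\zeta(n)\vol F_j\big).
\]
By \eqref{eq:mean}, \eqref{eq:thicken} and \eqref{eq:secondary},
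\begin{equation}\label{eq:Yj}
Y_j(t,k)-\zeta(s)\,\Xi(a_{\tau j+t}u_bk\Gamma)\to0\quad\text{in }L^1(\mathcal T\times\{\|b\|\leq1\}\times K).
\end{equation}

\emph{Step 3: comparison of two points.} We claim that the set $\mathcal A$ of $(t,k,k')\in\mathcal T\times K\times K$ with $Y_j(t,k)-Y_j(t,k')\to0$ is null. Suppose not. Let $\pi_j$ be the image of the normalized product measure on $\mathcal A\times\{\|b\|\leq1\}$ under
\[
(t,k,k',b)\mapsto(a_{\tau j+t}u_bk\Gamma,\ a_{\tau j+t}u_bk'\Gamma).
\]
By \eqref{eq:Yj}, $\int\min(1,|\Xi(x)-\Xi(x')|)\,d\pi_j\to0$.

It is a standard consequence of mixing that, as $T\to\infty$, the $a_T$-translates of any absolutely continuous probability measure on $K\Gamma$ converge to $\mu$ (cf.\ \cite[Proposition 4.1]{Oua23}). Approximating densities on $K\times K$ by sums of products gives the same statement on $\cX\times\cX$. Since $a_Tu_b=u_{e^{-T}b}a_T$, it follows that $\pi_j\to\mu\times\mu$ weakly.

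By \eqref{eq:thicken}, both marginals of $\pi_j$ are bounded by a fixed multiple of $\mu$. So we may approximate $\Xi$ in $L^1(\mu)$ by bounded continuous functions and pass to the limit. This gives $\iint\min(1,|\Xi(x)-\Xi(x')|)\,d\mu\,d\mu=0$, which is impossible because $\Xi$ is not constant. The claim follows.

By Fubini's theorem, for almost every $t$ the section of $\mathcal A$ over $t$ is null. Fix such a $t$ and any function $f$. Let $K_0$ be the set of $k$ for which $N_\psi(\alpha_k,H)-f(H)=o(\Psi(H)^\theta)$ along the sequence $H=e^{j+t}$. Since $\Psi(e^{j+t})^\theta\asymp\rho_j^s$, the set $K_0\times K_0$ lies in that section. Hence $\mu_K(K_0)=0$. As $\mathcal T$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
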